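\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{obs}[theorem]{Remark}

\title{A short proof of the classification of conformal metrics on $\mathbb{R}^4$ with $Q$-curvature $1-|x|^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent For $p>0$, we study the solutions of
$$\Delta^2u=(1-|x|^p)e^{4u}\quad\text{in }\R^4$$
whose right-hand side is integrable, with integral $\Lambda$. A theorem of Bernardini states that $u$ differs from the logarithmic potential of the right-hand side by a polynomial $P$ of degree at most 2 which is bounded above, and that
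$$u(x)=-\frac{\Lambda}{8\pi^2}\log|x|+P(x)+o(\log|x|)\quad\text{as }|x|\to\infty.$$
We give a short, self-contained proof. One mean value inequality for the Laplacian, used first on large balls and then on unit balls, shows that the right-hand side is bounded. The theorem then follows from dominated convergence and Liouville's theorem for harmonic functions.
\end{abstract}

\section{Introduction}

On a Riemannian 4-manifold $(M,g)$, the $Q$-curvature $Q_g$ of T. Branson and B. {\O}rsted \cite{BO} and the operator $P_g$ of S. Paneitz \cite{Pa} play the roles that the Gaussian curvature and the Laplacian have on a surface. Under a conformal change $g_u=e^{2u}g$ they satisfy
$$P_gu+Q_g=Q_{g_u}e^{4u}.$$
In particular, the metric $e^{2u}|dx|^2$ on $\R^4$ has $Q$-curvature $K$ exactly when $\Delta^2u=Ke^{4u}$. For a positive constant $K$, the solutions of finite volume were described by C.-S. Lin \cite{Lin}, and L. Martinazzi \cite{Ma} extended this description to all even dimensions.

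This note concerns a curvature which changes sign. Given $p>0$, consider the problem
\begin{equation}\label{pb}
\Delta^2u=f\quad\text{in }\R^4,\qquad f:=(1-|x|^p)e^{4u}\in L^1(\R^4).
\end{equation}
As in \cite{Be}, solutions are continuous functions. It is enough that the equation hold in the sense of distributions. The total $Q$-curvature and the logarithmic potential of the curvature density $f$ are
\begin{equation}\label{v}
\Lambda:=\int_{\R^4}f\,dy,\qquad
v(x):=\frac{1}{8\pi^2}\int_{\R^4}\log\left(\frac{|y|}{|x-y|}\right)f(y)\,dy.
\end{equation}

\begin{definition}
A solution $u$ of \eqref{pb} is normal if $u-v$ is constant, and non-normal otherwise.
\end{definition}

A. Hyder and L. Martinazzi \cite{HM} showed that normal solutions exist precisely for $p<4$ and $(1+\frac p4)8\pi^2\le\Lambda<16\pi^2$. C. Bernardini \cite{Be} deduced from a theorem of S.-Y. A. Chang and W. Chen \cite{CC} that non-normal solutions exist for all $p>0$ and $0<\Lambda<16\pi^2$. The main part of \cite{Be} is devoted to the following classification \cite[Theorem 1.2]{Be}, which is the result we prove here.

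\begin{theorem}\label{main}
Let $p>0$ and let $u$ solve \eqref{pb}. Then $P:=u-v$ is a polynomial of degree at most $2$ with $\sup_{\R^4}P<+\infty$, and
\begin{equation}\label{asym}
u(x)=-\frac{\Lambda}{8\pi^2}\log|x|+P(x)+o(\log|x|)\quad\text{as }|x|\to\infty.
\end{equation}
\end{theorem}

The difficulty is that an integrable density may have tall, thin spikes far from the origin. Integrability alone therefore gives no pointwise control of the singular part of the potential,
\begin{equation}\label{A}
A(x):=\frac1{8\pi^2}\int_{B_1(x)}\log|x-y|\,f(y)\,dy.
\end{equation}
The proof in \cite{Be} follows the scheme of \cite{Lin,Ma}. It begins with upper and lower estimates for $v$, and with a Liouville theorem for biharmonic functions that allows for the term $A$. It then estimates $A$ by means of a Navier problem, an exponential integrability inequality of Brezis--Merle type, Green's functions and a local maximum principle. The upper bound for $P$ comes from a theorem of Gorin on the growth of polynomials.

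The simplest alternative that we know is obtained by combining later and more general results. A decomposition theorem of M. Li \cite[Theorem 2.2]{Li}, stated for smooth data, gives the assertions about $P$. The upper estimate for $v$ in \cite[Lemma 3.1]{Be} or \cite[Section 2]{Li} then shows that $f$ grows at most polynomially. For such densities, X. Huang, D. Ye and F. Zhou \cite[Theorem 2.2]{HYZ} find the asymptotics of the potential by splitting \eqref{A} at a radius which is a negative power of $|x|$. This route still needs a polyharmonic Liouville theorem, and it estimates $v$ three times: in the mean, from above, and finally pointwise.

We reverse the order of the argument and prove first that \emph{$f$ is bounded}, without knowing anything about the growth of $v$ or $P$. Since the curvature is negative outside the unit ball, $\Delta v$ is bounded below. Adding the subharmonic function $\frac p8\log(1+|x|^2)$ to $u$ absorbs the growth of the curvature and can only increase the Laplacian. These two remarks lead to inequality \eqref{key} below, which holds on balls of every radius $r$. As $r\to\infty$ it shows that $\Delta P$ is constant, and for $r=1$ it shows that $f$ is bounded. After this there is no singular integral to study, and $v$ is estimated only once. The proof uses only dominated convergence and textbook properties of the Laplacian.

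Several ingredients have precedents. The use of spherical means and Liouville's theorem to show that $\Delta P$ is constant is due to Lin \cite[Section 2]{Lin}, who relies there on a growth estimate for $v$. Bounding a function through the mean value property and the integrability of its exponential is a familiar step in dimension two, see \cite{BM}. Lemmas \ref{mean} and \ref{liouville} are classical, and Lemma \ref{potential} is the easy, bounded case of \cite[Theorem 2.2]{HYZ} (see also \cite[Lemma 2.3]{Li}). We include proofs of all three. Our contribution is the direct bound on $f$ in Proposition \ref{bounded}, and the shorter argument that it makes possible.

\section{Boundedness of the curvature density}

We write $B_r(x)$ for the ball of radius $r$ centered at $x$, $B_r:=B_r(0)$, and $\fint$ for an average. The value of the constant $C$ may vary between occurrences.

\subsection{Two facts on the Laplacian}

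\begin{lemma}\label{mean}
Let $\varphi\in C^2(\R^4)$ satisfy $\Delta\varphi\ge h$, where $h$ is harmonic in $\R^4$. Then
$$\varphi(x)+\frac{r^2}{12}\,h(x)\le\fint_{B_r(x)}\varphi\,dy\qquad\text{for all }x\in\R^4,\ r>0.$$
\end{lemma}

\begin{proof}
Let $m(s)$ be the average of $\varphi$ on $\partial B_s(x)$. The divergence theorem and the mean value property of $h$ give
$$m'(s)=\frac s4\fint_{B_s(x)}\Delta\varphi\,dy\ge\frac s4\,h(x).$$
Hence $m(s)\ge\varphi(x)+\frac{s^2}{8}h(x)$. Multiply by $4s^3/r^4$ and integrate over $0<s<r$.
\end{proof}

\begin{lemma}[Liouville's theorem]\label{liouville}
Let $k\ge0$ be an integer. If $h$ is harmonic in $\R^4$ and $h(x)\le C(1+|x|)^k$, then $h$ is a polynomial of degree at most $k$.
\end{lemma}

\begin{proof}
Fix $x$. By the interior estimate for harmonic functions \cite[Section 2.2, Theorem 7]{Ev}, the identity $|h|=2h^+-h$ and the mean value property,
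$$|D^{k+1}h(x)|\le\frac{C}{r^{k+1}}\fint_{B_r(x)}|h|\,dy
=\frac{C}{r^{k+1}}\left(2\fint_{B_r(x)}h^+dy-h(x)\right).$$
The right-hand side is $O(1/r)$ as $r\to\infty$, so $D^{k+1}h(x)=0$.
\end{proof}

\subsection{The main estimate}

Let $u$ solve \eqref{pb} and put $P:=u-v$. The density $f$ is continuous and integrable. The $x$-derivatives of order $j=1,2$ of the kernel in \eqref{v} are $O(|x-y|^{-j})$, hence integrable near $y=x$ and bounded away from it. Therefore $v\in C^2(\R^4)$ and
\begin{equation}\label{Dv}
\Delta v(x)=-\frac1{4\pi^2}\int_{\R^4}\frac{f(y)}{|x-y|^2}\,dy.
\end{equation}
Since $-1/(4\pi^2|x|^2)$ is the fundamental solution of $\Delta$ in $\R^4$, we have $\Delta^2v=f$ in the sense of distributions. Thus $\Delta P$ is harmonic. In particular $P$ is smooth and $u\in C^2(\R^4)$.

\begin{prop}\label{bounded}
The function $\Delta P$ is constant, $u$ is bounded above, and $f\in L^\infty(\R^4)$.
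\end{prop}

\begin{proof}
As $f$ is bounded in $B_1$ and $f\le0$ outside $B_1$, formula \eqref{Dv} gives
$$\Delta v(x)\ge-C\int_{B_1}\frac{dy}{|x-y|^2}\ge-C_0,$$
with $C_0$ independent of $x$. Set
$$\varphi:=u+\frac p8\log(1+|x|^2),\qquad h:=\Delta P-C_0.$$
Then $h$ is harmonic. Since $\Delta\log(1+|x|^2)=(8+4|x|^2)(1+|x|^2)^{-2}>0$, we have
$$\Delta\varphi\ge\Delta u=\Delta P+\Delta v\ge h.$$
Moreover $e^{4\varphi}=(1+|x|^2)^{p/2}e^{4u}$ is integrable on $\R^4$, because it is continuous and at most $C|f|$ outside $B_2$. Lemma \ref{mean} and the inequality $t\le e^{4t}$ now yield
\begin{equation}\label{key}
\varphi(x)+\frac{r^2}{12}\,h(x)\le\fint_{B_r(x)}e^{4\varphi}dy\le\frac{C_1}{r^4}
\qquad\text{for all }x\in\R^4,\ r>0,
\end{equation}
where $C_1:=|B_1|^{-1}\int_{\R^4}e^{4\varphi}dy$.

Letting $r\to\infty$ in \eqref{key} with $x$ fixed, we find $h(x)\le0$. By Lemma \ref{liouville} with $k=0$, the function $h$ is constant, and so is $\Delta P$.

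Taking $r=1$ in \eqref{key}, we find that $\varphi$ is bounded above by the constant $C_1-h/12$. This finishes the proof, because $u\le\varphi$ and
\[|f|\le\max\{1,|x|^p\}\,e^{4u}\le e^{4\varphi}.\qedhere\]
\end{proof}

\section{Asymptotic behavior}

For a bounded density, the behavior of the potential at infinity follows from dominated convergence.

\begin{lemma}\label{potential}
Let $f\in L^1(\R^4)\cap L^\infty(\R^4)$, and define $\Lambda$ and $v$ by \eqref{v}. Then
$$\lim_{|x|\to\infty}\frac{v(x)}{\log|x|}=-\frac{\Lambda}{8\pi^2}.$$
\end{lemma}

\begin{proof}
Put $[z]:=\max\{1,|z|\}$. The function $\log[z]-\log|z|$ is integrable on $\R^4$ and $f$ is bounded, so
\begin{equation}\label{trunc}
8\pi^2v(x)=\int_{\R^4}\log\left(\frac{[y]}{[x-y]}\right)f(y)\,dy+O(1),
\end{equation}
uniformly in $x$. The numbers $[y]$ and $[x-y]$ are at least $1$ and differ by at most $|x|$. Hence, for $|x|\ge2$ and all $y$,
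$$\left|\log\frac{[y]}{[x-y]}\right|\le\log(1+|x|)\le2\log|x|.$$
For each fixed $y$, the kernel in \eqref{trunc} divided by $\log|x|$ tends to $-1$ as $|x|\to\infty$. Divide \eqref{trunc} by $\log|x|$ and apply dominated convergence, with majorant $2|f|$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{bounded} the density $f$ is bounded, so Lemma \ref{potential} applies. Since $u=v+P$, this proves \eqref{asym}.

The same lemma and the continuity of $v$ give $|v(x)|\le C\log(2+|x|)$ in $\R^4$. As $u$ is bounded above, it follows that
\begin{equation}\label{Plog}
P(x)\le C\log(2+|x|)\quad\text{in }\R^4.
\end{equation}
By Proposition \ref{bounded}, $\Delta P$ equals a constant $c$. The function $P-\frac c8|x|^2$ is therefore harmonic, and by \eqref{Plog} it is at most $C(1+|x|)^2$. Lemma \ref{liouville} with $k=2$ shows that $P$ is a polynomial of degree at most $2$.

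In suitable orthonormal coordinates we can then write
$$P(x)=P(0)+\sum_{i=1}^4(a_ix_i^2+b_ix_i).$$
Restricting \eqref{Plog} to the $i$-th axis, we see that either $a_i<0$ or $a_i=b_i=0$. Each term of the sum is thus bounded above, and so is $P$.
\end{proof}

\begin{obs}
Proposition \ref{bounded} gives at once the bound $|A|\le C$ for the integral \eqref{A}, which is the aim of Step 1 in the proof of \cite[Proposition 4.2]{Be}. In the preprint version of that step, H\"older's inequality leaves the factor $\|1-|y|^p\|_{L^4(B_\tau(x))}$ with $\tau$ fixed, and this factor is of order $|x|^p$. No such factor appears here, because the weight is part of $\varphi$.
\end{obs}

\begin{obs}
The same proof gives Theorem \ref{main} for $\Delta^2u=Ke^{4u}\in L^1(\R^4)$, whenever $K$ is continuous and
$$C^{-1}e^{4\psi}\le-K\le Ce^{4\psi}\quad\text{outside a ball}$$
for some nonnegative subharmonic $\psi\in C^2(\R^4)$. In Proposition \ref{bounded} one takes $\varphi:=u+\psi$, uses that ball in place of $B_1$ and $B_2$, and concludes from $|f|\le Ce^{4\varphi}$. Polynomial growth of the curvature is therefore not needed. For example, $K=2-e^{|x|^2}$ is allowed.
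\end{obs}

\end{document}
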